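\documentclass[a4paper,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\phi}{\varphi}
\newcommand{\Sl}{\mathsf{S}}
\newcommand{\Op}{\mathsf{O}}
\newcommand{\Rp}{\mathsf{R}^+}
\newcommand{\ACz}{\mathsf{AC}^0}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}_2}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\tc}{\mathbf{t}}
\newcommand{\emp}{\emptyset}
\newcommand{\pt}[1]{\langle #1\rangle}

\begin{document}

\title{Semilattice logics and circuit complexity:\\ Urquhart's $\Sl$ is not finitely axiomatizable}
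\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Urquhart's relevant logic $\Sl$ consists of the formulas in $\to,\land,\lor$ that are true at the zero of every semilattice model. Fine and Charlwood axiomatized it by means of a nonstandard rule. We prove that $\Sl$ is not finitely axiomatizable: no finite set of axioms and truth-preserving rules, such as modus ponens and adjunction, derives all its theorems. The same holds for the semilattice versions of $\mathsf{E}$, $\mathsf{T}$, $\mathsf{RW}$ and $\mathsf{TW}$. When the constant $\tc$ is added to $\Sl$, there is no finite Hilbert calculus even with arbitrary admissible rules. The proof adapts an idea of Takahashi and shows that a finite calculus would put parity in $\ACz$. It also shows that no modal logic between the logic of semigroups and that of $(\pow(\N),\cup)$ is finitely axiomatizable.
\end{abstract}

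\section{Introduction}

This paper uses a lower bound from circuit complexity to settle the finite axiomatizability problem for the semilattice relevant logic.

Urquhart \cite{Urq72} interprets relevant implication in a join-semilattice with a least element $0$. The formula $\phi\to\psi$ is true at $x$ if $\psi$ is true at $x\sqcup y$ whenever $\phi$ is true at $y$. Conjunction and disjunction are evaluated pointwise. The formulas that are always true at $0$ form the \emph{semilattice logic} $\Sl$. Without disjunction, $\Sl$ agrees with the relevant logic $\mathsf{R}$. With disjunction, it is strictly stronger than the positive fragment $\Rp$ of $\mathsf{R}$; for instance, it contains $((p\to(q\lor r))\land(q\to r))\to(p\to r)$. Thus the simplest semantics for relevant implication has a logic of its own.

An axiomatization of $\Sl$ was announced by Fine \cite{Fine76} and worked out by Charlwood \cite{Cha81}. It adds to $\Rp$ an intricate rule scheme with side conditions on variables, whereas $\Rp$ needs only finitely many axioms, modus ponens and adjunction. Two basic questions remained. The decision problem for $\Sl$ (see \cite{Urq16}) was recently answered in the negative by Knudstorp \cite{Knu24,Knu26}. The other question is whether Fine's rule can be traded for finitely many axioms, and to our knowledge it has been open until now. Undecidability does not answer it, since $\Rp$ is undecidable as well \cite{Urq84}.

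The closest earlier results concern other semantics or other connectives. Hirsch and Mikul\'as \cite{HM11} proved that the logic of $\to,\land,\lor$ over algebras of binary relations is not finitely axiomatizable. In the modal language with Boolean connectives and a fusion operator $\circ$, the logics of semigroups and of commutative semigroups are not finitely axiomatizable (Jipsen \cite{Jip04}; see also Andr\'eka \cite{And91}), and Knudstorp \cite{Knu25} has announced the same for semilattices. These results do not yield a lower bound for $\Sl$. Such a bound needs structures that approximate semilattices, idempotence included, together with formulas that tell them apart from semilattices using neither negation nor fusion.

Our method comes from Takahashi \cite{Tak26}. He proved by compactness that the finite frames of a finitely axiomatizable elementary modal logic are defined by one first-order sentence, and so are recognized in the circuit class $\ACz$. He then encoded parity in finite frames to show that certain finitely axiomatizable logics are not elementary. We use the incompatibility in the other direction. The semantics of $\Sl$ is elementary, so an encoding of parity rules out a finite axiomatization. We also state the compactness step as a separation result, which lets us treat a whole interval of logics and all truth-preserving rules at once.

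To each binary string $s$ we attach a finite frame $F_s$ and a formula $\theta_s$ that fails in it. If $s$ has an even number of $1$'s, then $F_s$ is an image of a semilattice. If the number is odd, then $\theta_s$ is a theorem of $\Sl$. A finite calculus for $\Sl$ would therefore be sound in $F_s$ exactly for the even strings, and this is impossible. We obtain three results.
\begin{itemize}
\item Neither $\Sl$ nor the semilattice version of any of $\mathsf{E}$, $\mathsf{T}$, $\mathsf{RW}$, $\mathsf{TW}$ is finitely axiomatizable (Theorem~\ref{thm:main}).
\item The expansion of $\Sl$ by the constant $\tc$ has no finite Hilbert calculus, whatever rules are allowed (Theorem~\ref{thm:t}).
\item No modal logic between the logic of semigroups and the logic of $(\pow(\N),\cup)$ is finitely axiomatizable (Theorem~\ref{thm:modal}). This extends the modal results above to lattices, distributive lattices, Boolean algebras and powersets.
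\end{itemize}

Section~\ref{sec:prelim} fixes the semantics and the facts about circuits that we need. Section~\ref{sec:complexity} contains the compactness argument. Sections~\ref{sec:relevant} and~\ref{sec:modal} apply it to relevant logics and to modal logics, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relevant logic}

\emph{Formulas} are built from variables and a constant $\tc$ by $\land,\lor,\to$, Boolean negation $\lnot$ and fusion $\circ$. A formula is \emph{positive} if it uses only variables and $\land,\lor,\to$. It is \emph{modal} if it uses only variables and $\land,\lor,\lnot,\circ$. Implications associate to the right, and $\top$ abbreviates $r\lor\lnot r$ for a variable $r$.

A \emph{frame} $F=(W,\cdot,e)$ assigns to all $x,y\in W$ a set $xy\subseteq W$, in such a way that $ex=\{x\}$. We view it as a structure for the first-order language $\Lang$ with the ternary relation ``$z\in xy$'' and the constant $e$. A valuation $V$ sends variables to arbitrary subsets of $W$. The connectives $\land,\lor,\lnot$ are evaluated pointwise, and
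\begin{align*}
x\models\tc &\iff x=e,\\
x\models\phi\to\psi &\iff z\models\psi\text{ whenever }y\models\phi\text{ and }z\in xy,\\
z\models\phi\circ\psi &\iff z\in xy\text{ for some }x\models\phi\text{ and }y\models\psi.
\end{align*}
A formula is \emph{valid} in $F$ if it is true at $e$ under every valuation, and \emph{globally valid} if it is true at all points under every valuation. So $\phi$ is globally valid iff $\top\to\phi$ is valid. By a \emph{semilattice} we mean a join-semilattice with a least element $0$, regarded as a frame with $xy=\{x\sqcup y\}$ and $e=0$. The logic $\Sl$ is the set of positive formulas valid in all semilattices.

A \emph{rule} has the form $\phi_1,\dots,\phi_k/\psi$, and an \emph{axiom} is a rule with $k=0$. A rule is \emph{sound} in $F$ if every valuation that makes its premises true at $e$ makes its conclusion true at $e$. Modus ponens $r,\,r\to r'/r'$ and adjunction $r,r'/r\land r'$ are sound in all frames. A formula is \emph{derivable} from a set $\Sigma$ of rules if it has a finite derivation by substitution instances of rules in $\Sigma$. If all rules in $\Sigma$ are sound in $F$, then all derivable formulas are valid in $F$. As usual, a set of positive formulas is \emph{finitely axiomatizable} if it is the set of positive formulas derivable from finitely many axioms, modus ponens and adjunction.

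Consider the following conditions on a surjection $f\colon F\to F'$ between frames.
\begin{enumerate}
\item[(M1)] If $z\in xy$, then $f(z)\in f(x)f(y)$.
\item[(M2)] If $f(z)\in x'y'$, then $z\in xy$ for some $x,y$ with $f(x)=x'$ and $f(y)=y'$.
\item[(M3)] If $z'\in f(x)y'$, then $z\in xy$ for some $y,z$ with $f(y)=y'$ and $f(z)=z'$.
\item[(M4)] $f(x)=e$ iff $x=e$.
\end{enumerate}
We call $F'$ a \emph{modal image} of $F$ if some $f$ satisfies (M1) and (M2), and an \emph{image} of $F$ if some $f$ satisfies all four conditions. Pulling valuations back along $f$, one sees by induction on formulas that modal images preserve global validity of modal formulas, and that images preserve soundness of rules.

Let $\pi$ be an automorphism of $F$ with $\pi^2=\mathrm{id}$. The \emph{orbit frame} $F/\pi$ has the orbits of $\pi$ as points, with $z'\in x'y'$ iff $z\in xy$ for some $x\in x'$, $y\in y'$ and $z\in z'$. It is an image of $F$. Indeed, by applying $\pi$ if necessary, we may prescribe any one of the three representatives.

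The semilattice semantics has variants for weaker relevant logics \cite{Urq72,GMU87}. They all make the operation partial, and we read an undefined product as the empty set. On the finite subsets of $\N$, with $\max\emp=-1$, let $xy=x\cup y$ be defined iff
\[
x\cap y=\emp\quad(\mathsf{RW}),\qquad \max x\le\max y\quad(\mathsf{T}),\qquad\text{both conditions hold}\quad(\mathsf{TW}).
\]
The positive formulas always true at $\emp$ form the logics $\Sl_{\mathsf{RW}}$, $\Sl_{\mathsf{T}}$ and $\Sl_{\mathsf{TW}}$. For $\Sl_{\mathsf{E}}$, the points are pairs $(x,i)$ with $x$ in a semilattice and $i$ in a preorder. The product $(x,i)(y,j)=(x\sqcup y,j)$ is defined iff $i\le j$, and formulas are tested at all points $(0,i)$. The next definition gives a common lower bound.

\begin{definition}
A \emph{ticket structure} is a set with a partial binary operation such that, whenever $(xy)z$ is defined, $x(yz)$ and $y(xz)$ are both defined and equal to it. A point $e$ is a \emph{unit} if $ex=x$ whenever $ex$ is defined. Let $\Op$ be the set of positive formulas true at all units of all ticket structures under all valuations.
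\end{definition}

\begin{proposition}\label{prop:interval}
Each $L\in\{\Sl,\Sl_{\mathsf{E}},\Sl_{\mathsf{T}},\Sl_{\mathsf{RW}},\Sl_{\mathsf{TW}}\}$ satisfies $\Op\subseteq L\subseteq\Sl$.
\end{proposition}

\begin{proof}
In each semantics, $(xy)z$ is defined only if $xy$, $xz$ and $yz$ are. In that case $x(yz)$ and $y(xz)$ are defined and have the same value as $(xy)z$. The test points are units, so $\Op\subseteq L$.

One-point preorders show that $\Sl_{\mathsf{E}}\subseteq\Sl$. For the other three variants, let $\phi\notin\Sl$. By the L\"owenheim--Skolem theorem, $\phi$ fails in a countable semilattice $M$. Choose $\ell\colon\N\to M$ taking each value infinitely often, and put $f(x)=\bigsqcup\ell[x]$ for finite $x\subseteq\N$. Then $f$ satisfies (M1). It satisfies (M3) because we can take $y=\{k\}$ with $k>\max x$ and $\ell(k)=y'$. These two conditions suffice to pull back the truth of positive formulas, so $\phi$ fails at $\emp$.
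\end{proof}

\subsection{Circuit complexity}

A problem is in $\ACz$ if it is decided by a family of circuits with NOT gates and unbounded fan-in AND and OR gates, whose depth is bounded by a constant and whose size is bounded by a polynomial. No uniformity condition will be needed. A frame with $N$ points is presented by its \emph{table}, the $N^3$ truth values of ``$z\in xy$'', with $e$ listed first. We use two standard facts (see \cite{Vol99}).

\begin{lemma}\label{lem:fo}
For each $\Lang$-sentence $\alpha$, the class of finite frames satisfying $\alpha$ is in $\ACz$.
\end{lemma}

\begin{theorem}[Ajtai \cite{Ajt83}; Furst, Saxe and Sipser \cite{FSS84}]\label{thm:parity}
The set of binary strings with an even number of $1$'s is not in $\ACz$.
\end{theorem}

From now on, a \emph{string} is a binary string whose length is a positive multiple of $6$. Theorem~\ref{thm:parity} remains true under this convention, as inputs can be padded with zeros. A string is \emph{even} or \emph{odd} according to its number of $1$'s. A family $(F_s)$ of finite frames, indexed by strings, is \emph{$\ACz$-computable} if the number of points of $F_s$ depends only on the length of $s$, and the table of $F_s$ is computed from $s$ by circuits of constant depth and polynomial size.

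\section{Complexity of finite calculi}\label{sec:complexity}

The goal of this section is Theorem~\ref{thm:transfer}, which says that a finite calculus cannot detect parity. It is modelled on \cite[Lemma 3.4 and Theorem 3.6]{Tak26}. There, canonical structures are used to find an elementary class that contains \emph{all} finite frames of a logic. We only need to capture the frames that come from semilattices, and for this closure under ultraproducts is enough. The use of ultraproducts to refute finite axiomatizability goes back at least to Monk \cite{Mon64}. All classes of frames below are closed under isomorphism.

\begin{lemma}\label{lem:sentence}
Let $\K$ be a class of frames closed under ultraproducts, and let $\Sigma$ be a finite set of rules sound in all members of $\K$. Then there is an $\Lang$-sentence $\alpha$, true in all members of $\K$, such that $\Sigma$ is sound in every frame satisfying $\alpha$.
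\end{lemma}

\begin{proof}
Expand $\Lang$ by a unary predicate for each variable of $\Sigma$. The truth clauses are first-order, so there is a sentence $\beta$ of the expanded language such that $(F,V)\models\beta$ iff every rule of $\Sigma$ preserves truth at $e$ under $V$. Let $T$ be the set of $\Lang$-sentences true throughout $\K$.

We show that $T$ entails $\beta$. Let $F\models T$ and let $V$ be a valuation on $F$. Every sentence true in $F$ is true in some member of $\K$. Hence $F$ is elementarily equivalent to an ultraproduct $G$ of members of $\K$. By the Keisler--Shelah theorem \cite[Theorem 6.1.15]{CK90}, the ultrapowers $F^U$ and $G^U$ are isomorphic for some ultrafilter $U$. Thus $F^U\in\K$, and so $(F,V)^U\models\beta$. By \L o\'s's theorem, $(F,V)\models\beta$.

By compactness, some finite subset of $T$ entails $\beta$. Let $\alpha$ be its conjunction.
\end{proof}

\begin{theorem}\label{thm:transfer}
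Let $\K$ be a class of frames closed under ultraproducts. Let $(F_s)$ be an $\ACz$-computable family with $F_s\in\K$ for all even $s$. Then every finite set of rules sound in all members of $\K$ is sound in $F_s$ for some odd $s$.
\end{theorem}

\begin{proof}
Take $\alpha$ from Lemma~\ref{lem:sentence}. By Lemma~\ref{lem:fo} and composition of circuits, the set $\{s:F_s\models\alpha\}$ is in $\ACz$. It contains all even strings. By Theorem~\ref{thm:parity}, it must also contain an odd one.
\end{proof}

The class to which we first apply this theorem is the following.

\begin{lemma}\label{lem:images}
The class of images of semilattices is closed under ultraproducts. Every rule sound in all semilattices is sound in all its members.
\end{lemma}

\begin{proof}
The semilattice laws, surjectivity and (M1)--(M4) are first-order conditions on the two-sorted structure $(M,F,f)$, so they pass to ultraproducts. The second statement holds because images preserve soundness.
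\end{proof}

\section{Non-finitely axiomatizable relevant logics}\label{sec:relevant}

We now construct the frames $F_s$. They contain two copies of each vertex and each edge of a cycle, and the string $s$ says where the copies are crossed. This way of hiding parity is familiar from \cite{CFI92}, and a version of it appears in \cite[Lemma 4.4]{Tak26}. The task here is to build it into a frame that comes from a semilattice when the number of crossings is even.

Let $s$ be a string of length $n$ and let $X=\{1,\dots,n\}$. The \emph{edges} are the $n$ sets $\{1,2\},\dots,\{n-1,n\},\{1,n\}$. We index the bits of $s$ by the edges, writing $s_q$ or $s_{ij}$ for the bit of $q=\{i,j\}$. Let $Q$ consist of $\emp$, the singletons, the edges and $X$. Since $Q$ is closed under intersection, any $p,p'\in Q$ have a least upper bound $p\sqcup p'$ in $Q$. Bits are added in $\Z=\{0,1\}$, and $B+b=\{a+b:a\in B\}$ for $B\subseteq\Z$.

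\begin{definition}
A pair $(p,B)$ with $p\in Q$ and $B\subseteq\Z$ is a \emph{name} if either $p\ne X$ or $B\in\{\emp,\Z\}$. The points of $F_s$ are $\infty$ and a point $[p,B]$ for each name, with \emph{support} $p$. Different names give different points, with one exception:
\[
\star=[\emp,\{0\}]=[\emp,\{1\}].
\]
Put $e=[\emp,\emp]$. For $p\subseteq q$ in $Q$, let
\[
\tau^s_{p,q}(B)=\begin{cases}
\Z&\text{if $q=X$ and $B\neq\emp$},\\
B+s_q&\text{if $q$ is an edge and $p=\{\max q\}$},\\
B&\text{otherwise}.
\end{cases}
\]
We set $x\infty=\infty x=\{\infty\}$ for all $x$. For $x,y\ne\infty$, the set $xy$ consists of
\begin{itemize}
\item the points $[q,\ \tau^s_{p,q}(B)\cup\tau^s_{p',q}(B')]$, where $(p,B)$ is a name of $x$, $(p',B')$ is a name of $y$, and $q=p\sqcup p'$;
\item the point $\infty$, provided that both $x$ and $y$ have nonempty support.
\end{itemize}
\end{definition}

Clearly $xy=yx$ and $ex=\{x\}$. There are $8n+6$ points, and each entry of the table depends on at most one bit of $s$. So the family $(F_s)$ is $\ACz$-computable.

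Write $\pt{i}=[\{i\},\emp]$ and $\pt{i,b}=[\{i\},\{b\}]$, and write $\pt{q,b}=[q,\{b\}]$ for an edge $q$. For $k\in X$ and an edge $q=\{i,j\}$ with $i<j$, the definition gives
\begin{equation}\label{eq:products}
\begin{gathered}
\star\,\pt{k}=\{\pt{k,0},\pt{k,1}\},\\
\pt{i,b}\pt{j}=\{\pt{q,b},\infty\},\qquad
\pt{i}\pt{j,b}=\{\pt{q,b+s_q},\infty\}.
\end{gathered}
\end{equation}
The last two equations are illustrated in Figure~\ref{fig:cycle}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=2]
\foreach \i in {0,1,2,3,4} {
  \foreach \j in {0,1} { \node (n\i\j) at (\i,\j) {$\bullet$}; }
}
\node at (-0.6,0) {$b=0$};
\node at (-0.6,1) {$b=1$};
\node at (0,-0.6) {$\{1\}$};
\node at (1,-0.6) {$\{1,2\}$};
\node at (2,-0.6) {$\{2\}$};
\node at (3,-0.6) {$\{2,3\}$};
\node at (4,-0.6) {$\{3\}$};
\foreach \j in {0,1} {
  \draw[->] (n0\j) -- (n1\j);
  \draw[->] (n2\j) -- (n1\j);
  \draw[->] (n2\j) -- (n3\j);
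}
\draw[->] (n40) -- (n31);
\draw[->] (n41) -- (n30);
\end{tikzpicture}
\caption{Some points $[p,\{b\}]$ of $F_s$ when $s_{12}=0$ and $s_{23}=1$. An arrow shows the result, other than $\infty$, of multiplying by $\pt{k}$, where $k$ is the other end of the edge.}
\label{fig:cycle}
\end{figure}

\begin{lemma}\label{lem:even}
If $s$ is even, then $F_s$ is isomorphic to $M/\pi$ for a finite semilattice $M$ and an automorphism $\pi$ with $\pi^2=\mathrm{id}$. Moreover, every chain in $M$ has at most $7$ elements.
\end{lemma}

\begin{proof}
Let $\mathbf{0}$ be the string of $n$ zeros. We first show that $F_s\cong F_{\mathbf 0}$. Since $s$ is even, there is $g\colon X\to\Z$ with $g(i)+g(j)=s_{ij}$ for every edge $\{i,j\}$. Put $g(p)=g(\min p)$ if $p$ is a singleton or an edge, and $g(\emp)=g(X)=0$. For nonempty $p\subseteq q$ we have
\[
\tau^s_{p,q}(B+g(p))=\tau^{\mathbf 0}_{p,q}(B)+g(q).
\]
Indeed, this is the defining equation of $g$ when $q$ is an edge and $p=\{\max q\}$, and it is immediate in the other cases. For $p=\emp$, the maps $\tau^s_{\emp,q}$ and $\tau^{\mathbf 0}_{\emp,q}$ coincide. As $(\emp,B)$ ranges over the names of a given point, their values range over a family closed under adding $1$. Hence the bijection that fixes $\infty$ and sends $[p,B]$ to $[p,B+g(p)]$ is an isomorphism $F_{\mathbf 0}\to F_s$.

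Now let $U$ be the disjoint union of $X\times\Z$ and $\Z$. For a name $(p,B)$ and $d\in\Z$, put
\[
m(p,B,d)=(p\times\{d\})\cup(B+d)\subseteq U.
\]
Let $M$ consist of these sets and $U$. This family is closed under intersection. So, ordered by inclusion, it is a semilattice with least element $\emp$, in which the join of two sets is the least member containing both. Explicitly, with $q=p\sqcup p'$,
\begin{align*}
m(p,B,d)\sqcup m(p',B',d)&=m\bigl(q,\ \tau^{\mathbf 0}_{p,q}(B)\cup\tau^{\mathbf 0}_{p',q}(B'),\ d\bigr),\\
m(p,B,0)\sqcup m(p',B',1)&=U\qquad\text{if $p$ and $p'$ are nonempty}.
\end{align*}
These equations describe all joins of elements other than $U$, since $m(\emp,B,d)=m(\emp,B+1,d+1)$.

Adding $1$ to every $\Z$-coordinate of $U$ induces an automorphism $\pi$ of $M$ that swaps $m(p,B,0)$ and $m(p,B,1)$. Two different names give the same orbit only when they are $(\emp,\{0\})$ and $(\emp,\{1\})$. Identify the orbit of $m(p,B,0)$ with $[p,B]$ and the orbit of $U$ with $\infty$. The two displayed equations then become the two clauses defining products in $F_{\mathbf 0}$. Thus $M/\pi\cong F_{\mathbf 0}$.

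Finally, along a chain below $U$, the sum of $|B|$ and the height of $p$ in $Q$ strictly increases, and it lies between $0$ and $5$.
\end{proof}

Next we express the obstruction that arises when $s$ is odd. We use variables $a_i$, $v_i^b$, $w^b$ and $c$, for $i\in X$ and $b\in\Z$. Let $N(i)$ be the set of $j>i$ such that $\{i,j\}$ is an edge. Empty conjunctions are omitted.

\begin{definition}
For $j\in N(i)$, let $H_{ij}$ be obtained from $a_1\to\dots\to a_n\to c$ by deleting the antecedent $a_i$ and replacing $a_j$ by $w^0\land w^1$. Let $H$ be the conjunction of all $H_{ij}$, and put
\begin{align*}
P_i^b&=v_i^b\land\bigwedge_{j\in N(i)}(a_j\to w^b),&
Y&=\bigwedge_{i\in X}\bigl(a_i\to(P_i^0\lor P_i^1)\bigr),\\
A_i&=a_i\land\bigwedge_{j\in N(i)}\bigwedge_{b\in\Z}(v_j^b\to w^{b+s_{ij}}),&
\theta_s&=H\to Y\to A_1\to\dots\to A_n\to c.
\end{align*}
\end{definition}

Informally, $Y$ assigns a bit to each vertex. Each edge then receives a bit from both of its ends, and $H$ says that a disagreement on any edge implies $c$.

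\begin{lemma}\label{lem:odd}
If $s$ is odd, then $\theta_s\in\Op$.
\end{lemma}

\begin{proof}
Work in a ticket structure with a valuation, and let products associate to the left. Suppose that $h\models H$, $y\models Y$ and $x_k\models A_k$ for all $k\in X$, and that $z=hyx_1\cdots x_n$ is defined. It suffices to show that $z\models c$.

\begin{claim}
For $i<j$, the product $z_{ij}=(yx_i)x_j$ is defined and equals $x_i(yx_j)$. Moreover,
\[
z=h\,x_1\cdots x_{i-1}\,x_{i+1}\cdots x_{j-1}\,z_{ij}\,x_{j+1}\cdots x_n.
\]
\end{claim}

\begin{proof}
If one of $(uu')x$ and $(u'u)x$ is defined, then it equals both $u(u'x)$ and $u'(ux)$. In other words, a new factor $x$ can be attached to either of two given factors. Start with $u=h$ and $u'=y$, and absorb $x_1,\dots,x_j$ in this order, attaching $x_i$ and $x_j$ to $u'$ and all others to $u$. The last step yields
\[
hyx_1\cdots x_j=(h\,x_1\cdots x_{i-1}\,x_{i+1}\cdots x_{j-1})\,z_{ij}.
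\]
Now multiply by $x_{j+1},\dots,x_n$. The equation $(yx_i)x_j=x_i(yx_j)$ is an instance of the law for ticket structures.
\end{proof}

In particular, every $yx_k$ is defined. Since $y\models Y$ and $x_k\models a_k$, we can choose bits $b_k$ with $yx_k\models P_k^{b_k}$. Each vertex lies on two edges, so the sum of $b_i+b_j+s_{ij}$ over all edges equals the sum of the bits of $s$, which is $1$. Hence $b_i\ne b_j+s_{ij}$ for some $i$ and some $j\in N(i)$.

From $yx_i\models P_i^{b_i}$ we get $(yx_i)x_j\models w^{b_i}$. From $x_i\models A_i$ and $yx_j\models v_j^{b_j}$ we get $x_i(yx_j)\models w^{b_j+s_{ij}}$. Therefore $z_{ij}\models w^0\land w^1$. Since $h\models H_{ij}$, the claim gives $z\models c$.
\end{proof}

\begin{lemma}\label{lem:refute}
For every string $s$, the formula $\theta_s$ is not valid in $F_s$.
\end{lemma}

\begin{proof}
Take the valuation
\begin{align*}
V(a_i)&=\{\pt{i}\},& V(w^b)&=\{\pt{q,b}:q\text{ an edge}\}\cup\{\infty\},\\
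V(v_i^b)&=\{\pt{i,b}\},& V(c)&=\{\infty\}.
\end{align*}
By \eqref{eq:products}, we have $\pt{i}\models A_i$ and $\pt{i,b}\models P_i^b$, and consequently $\star\models Y$. The formula $w^0\land w^1$ is true only at $\infty$, and a product with a factor $\infty$ contains only $\infty$. So $e\models H$.

The product of two points other than $\infty$ always contains a point other than $\infty$. Thus we can choose $z_0=\star$ and $z_k\in z_{k-1}\pt{k}$ with $z_k\neq\infty$, for $k=1,\dots,n$. Then $z_n\not\models c$, and so $\star\not\models A_1\to\dots\to A_n\to c$. As $e\in ee$ and $\star\in e\star$, the formula $\theta_s$ is false at $e$.
\end{proof}

\begin{theorem}\label{thm:main}
No finite set of rules sound in all semilattices derives every formula of $\Op$. Hence no set $L$ with $\Op\subseteq L\subseteq\Sl$ is finitely axiomatizable. In particular, none of $\Sl$, $\Sl_{\mathsf{E}}$, $\Sl_{\mathsf{T}}$, $\Sl_{\mathsf{RW}}$, $\Sl_{\mathsf{TW}}$ is finitely axiomatizable.
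\end{theorem}

\begin{proof}
Let $\Sigma$ be a finite set of rules sound in all semilattices. For even $s$, the frame $F_s$ is an image of a semilattice by Lemma~\ref{lem:even}. By Lemma~\ref{lem:images} and Theorem~\ref{thm:transfer}, $\Sigma$ is sound in $F_s$ for some odd $s$. For this $s$, the formula $\theta_s$ belongs to $\Op$ by Lemma~\ref{lem:odd}, but is not derivable from $\Sigma$ by Lemma~\ref{lem:refute}.

The axioms of any $L\subseteq\Sl$ are sound in all semilattices, as are modus ponens and adjunction. This gives the second statement. The third follows from Proposition~\ref{prop:interval}.
\end{proof}

The rules in Theorem~\ref{thm:main} may mention $\tc$, $\lnot$ and $\circ$. So these connectives do not help even as auxiliary symbols.

\begin{remark}\label{rem:ten}
The formulas $\theta_s$ have more and more variables, but this is not the reason for the theorem: every finite set of rules sound in all semilattices misses a formula of $\Op$ in ten variables. To see this, extend the valuation of Lemma~\ref{lem:refute} as follows. For $k=0,1,2$, let $r_k$ be true at the points with support $\{i\}$ for some $i\equiv k\pmod 3$. Let $r_3$ be true at the points with support $\{1\}$, and $r_4$ at $\infty$ and at the points whose support is an edge. Put
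\[
D_1=r_3,\qquad D_{i+1}=r_{(i+1)\bmod 3}\land(D_i\to r_4)\quad(1\le i<n).
\]
By induction, $D_i$ is true exactly at the points with support $\{i\}$. Indeed, given this for $i$, a point with support $\{j\}$ satisfies $D_i\to r_4$ iff $\{i,j\}$ is an edge. Since $3$ divides $n$, the only such $j$ with $j\equiv i+1\pmod 3$ is $i+1$. Now let $V(a)=\bigcup_iV(a_i)$ and $V(v^b)=\bigcup_iV(v_i^b)$. Substitute $a\land D_i$ for $a_i$, $v^b\land D_i$ for $v_i^b$, and $w^0\land w^1$ for $c$. The resulting instance of $\theta_s$ has ten variables, still fails in $F_s$, and belongs to $\Op$ when $s$ is odd.
\end{remark}

A Hilbert calculus may also use rules that preserve theoremhood without preserving truth. In the presence of $\tc$, such rules give nothing more. Let $\Sl^{\tc}$ be the set of formulas in $\tc,\land,\lor,\to$ valid in all semilattices. The proof below adapts the switching substitutions used for unification in discriminator varieties \cite{Bur92}.

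\begin{theorem}\label{thm:t}
There is no finite set of rules in the language of $\Sl^{\tc}$ from which exactly the formulas of $\Sl^{\tc}$ are derivable.
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ is such a set, and discard the rules that occur in no derivation. By Theorem~\ref{thm:main}, it suffices to show that each remaining rule $\rho=\phi_1,\dots,\phi_k/\psi$ is sound in all semilattices. Since $\rho$ is used, some substitution $\gamma$ sends all $\phi_i$ into $\Sl^{\tc}$. Let $r$ range over the variables of $\rho$, let $r'$ be a new variable, and put
\begin{align*}
\chi&=\tc\land\phi_1\land\dots\land\phi_k\land\bigwedge_r(r\to r'\to\tc),\\
\sigma(r)&=(\chi\to r)\land\bigl(\gamma(r)\lor((\chi\to r')\to\chi)\bigr).
\end{align*}
Consider any valuation on a semilattice. The formula $\chi$ is true either at $0$ alone or nowhere.
\begin{itemize}
\item In the first case, $\chi\to r$ has the same truth set as $r$. Also, $(\chi\to r')\to\chi$ has the same truth set as $r'\to\tc$, which includes that of $r$ because $0\models r\to r'\to\tc$. So $\sigma(r)$ has the same truth set as $r$.
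\item In the second case, $\chi\to r$ and $\chi\to r'$ are true everywhere, and $(\chi\to r')\to\chi$ is true nowhere. So $\sigma(r)$ has the same truth set as $\gamma(r)$.
\end{itemize}
In both cases all $\sigma(\phi_i)$ are true at $0$. They therefore belong to $\Sl^{\tc}$ and are derivable. Hence $\sigma(\psi)$ is derivable, and so it is valid in all semilattices.

Now let a valuation make all $\phi_i$ true at $0$, and reset $V(r')=\emp$. Then $0\models\chi$, so we are in the first case, and $0\models\sigma(\psi)$ gives $0\models\psi$.
\end{proof}

\section{Non-finitely axiomatizable modal logics}\label{sec:modal}

In this section, the \emph{logic} of a class of semigroups is the set of modal formulas globally valid in its members. The point $e$ plays no role in this definition. A normal modal logic with the binary diamond $\circ$ is \emph{finitely axiomatizable} if it is the least normal logic containing some formula $\phi$. In that case the whole logic is globally valid wherever $\phi$ is.

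Knudstorp \cite{Knu25} showed that every associative normal modal logic contained in the logic of $(\pow(\N),\cup)$ is undecidable. We show that those containing the logic of semigroups are not finitely axiomatizable either. For this we must turn our frames into modal images of $(\pow(\N),\cup)$. The idea is to embed a semilattice in a Boolean algebra and to add a point $x^+$ for the elements that lie strictly above $x$ but above no larger member of the semilattice.

\begin{definition}
Let $F$ be a frame with $xy=yx$ for all $x,y$, and write $x\le y$ for $y\in xy$. The frame $F^\sharp$ has the points $x$ and $x^+$ for $x$ in $F$. The point $e$ and the products $xy$ are as in $F$, and
\begin{align*}
xy^+=y^+x&=\{y^+:y\in xy\}\cup\{z,z^+:u\le z\text{ for some }u\in xy\setminus\{y\}\},\\
x^+y^+&=\{z^+:u\le z\text{ for some }u\in xy\}\\
&\qquad\cup\{z:z\notin\{x,y\}\text{ and }u\le z\text{ for some }u\in xy\}.
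\end{align*}
Here the first set is $\{y^+\}$ if $y\in xy$, and is empty otherwise.
\end{definition}

The construction is first-order definable, so the family $(F_s^\sharp)$ is $\ACz$-computable.

\begin{lemma}\label{lem:powerset}
If $M$ is a countable semilattice without infinite ascending chains, then $M^\sharp$ is a modal image of $(\pow(\N),\cup)$.
\end{lemma}

\begin{proof}
Let $C$ be the atomless Boolean algebra $\pow(\N)/\mathrm{Fin}$, and let $\mathbb{B}=C^M$. There is a surjective Boolean homomorphism $h$ from $\pow(\N)\cong\pow(M\times\N)$ onto $\mathbb B$. It satisfies (M1) for joins. For (M2), let $h(Z)=\xi\sqcup\eta$, and choose $Z_1,Z_2\subseteq Z$ with $h(Z_1)=\xi$ and $h(Z_2)=\eta$. Then $Z_2\cup(Z\setminus Z_1)$ is also sent to $\eta$, and its union with $Z_1$ is $Z$. So it suffices to show that $M^\sharp$ is a modal image of $(\mathbb B,\sqcup)$.

For $x\in M$, define $\hat x\in\mathbb B$ by $\hat x(u)=0$ if $x\le u$, and $\hat x(u)=1$ otherwise. The map $x\mapsto\hat x$ is injective and preserves $0$ and joins. For $\zeta\in\mathbb B$, the set $\{z:\hat z\le\zeta\}$ contains $0$ and is closed under joins, so it has a largest element $z$. Put $f(\zeta)=z$ if $\zeta=\hat z$, and $f(\zeta)=z^+$ otherwise. Observe that
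\begin{equation}\label{eq:plus}
\text{if $\hat x<\xi$ and $\xi(x)\ne1$, then $f(\xi)=x^+$,}
\end{equation}
because $\hat y\le\xi$ then forces $\hat y(x)=0$, that is, $y\le x$. In particular, $f$ is surjective.

For (M1), let $\zeta=\xi\sqcup\eta$ with $f(\xi)\in\{x,x^+\}$, $f(\eta)\in\{y,y^+\}$ and $f(\zeta)\in\{z,z^+\}$. Then $z\ge x\sqcup y$. If $\xi=\hat x$ and $\eta=\hat y$, then $f(\zeta)=x\sqcup y$. Suppose that $\xi=\hat x$ and $\eta>\hat y$. If $x\le y$, then $\zeta=\eta$; otherwise both $z$ and $z^+$ lie in $xy^+$. The case $\xi>\hat x$, $\eta=\hat y$ is symmetric. If $\xi>\hat x$ and $\eta>\hat y$, then $\zeta\notin\{\hat x,\hat y\}$, so $f(\zeta)\in x^+y^+$.

For (M2), we must write $\zeta=\xi\sqcup\eta$ with prescribed values $f(\xi)$ and $f(\eta)$. Up to symmetry, there are four cases.
\begin{itemize}
\item If $f(\zeta)\in xy$, take $\xi=\hat x$ and $\eta=\hat y$.
\item If $f(\zeta)\in xy^+$ and $x\le y$, then $f(\zeta)=y^+$. Take $\xi=\hat x$ and $\eta=\zeta$.
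\item If $f(\zeta)\in xy^+$ and $x\not\le y$, then $\zeta\ge\hat x\sqcup\hat y$ and $\hat x(y)=1$. Take $\xi=\hat x$, and let $\eta$ agree with $\zeta$ except that $\eta(y)\notin\{0,1\}$. Then $f(\eta)=y^+$ by \eqref{eq:plus}.
\item If $f(\zeta)\in x^+y^+$, then $\zeta>\hat x$ and $\zeta>\hat y$. Split each $\zeta(u)$ into disjoint parts $\zeta_1(u)$ and $\zeta_2(u)$, both nonzero whenever $\zeta(u)$ is. Take $\xi=\hat x\sqcup\zeta_1$ and $\eta=\hat y\sqcup\zeta_2$. Then $\xi>\hat x$ and $\xi(x)=\zeta_1(x)\ne1$, so $f(\xi)=x^+$ by \eqref{eq:plus}. Likewise $f(\eta)=y^+$.\qedhere
\end{itemize}
\end{proof}

Let $\K^\sharp$ be the class of frames isomorphic to some $(M/\pi)^\sharp$, where $M$ is a semilattice whose chains have at most $7$ elements and $\pi$ is an automorphism with $\pi^2=\mathrm{id}$.

\begin{lemma}\label{lem:sharp}
The class $\K^\sharp$ is closed under ultraproducts. Every modal formula globally valid in $(\pow(\N),\cup)$ is globally valid in all its members.
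\end{lemma}

\begin{proof}
The pairs $(M,\pi)$ form an elementary class, and $(M/\pi)^\sharp$ is uniformly first-order interpretable in $(M,\pi)$. This gives closure under ultraproducts. By the L\"owenheim--Skolem theorem, it also shows that a formula refuted in $\K^\sharp$ is refuted there with $M$ countable.

By Lemma~\ref{lem:powerset}, it remains to see that $(M/\pi)^\sharp$ is a modal image of $M^\sharp$. Extend $\pi$ to $M^\sharp$ by $\pi(x^+)=\pi(x)^+$. Comparable elements of $M$ in the same orbit are equal, since $x\le\pi(x)$ implies $\pi(x)\le x$. This has two consequences. First, the orbit of $u$ is below the orbit of $z$ in $M/\pi$ iff $u\le z$ or $u\le\pi(z)$. Second, the tests $u=y$ and $z\in\{x,y\}$ in the definition of $M^\sharp$ compare comparable elements, so they may be made on orbits. Therefore $(M/\pi)^\sharp\cong M^\sharp/\pi$, which is an image of $M^\sharp$.
\end{proof}

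\begin{theorem}\label{thm:modal}
Let $L$ be a normal modal logic that contains the logic of all semigroups and is contained in the logic of $(\pow(\N),\cup)$. Then $L$ is not finitely axiomatizable.
\end{theorem}

\begin{proof}
Suppose that $\phi$ axiomatizes $L$. By Lemma~\ref{lem:sharp}, the axiom $\top\to\phi$ is sound in all members of $\K^\sharp$. By Lemma~\ref{lem:even}, $F_s^\sharp\in\K^\sharp$ for even $s$. So Theorem~\ref{thm:transfer} gives an odd string $s$ such that $L$ is globally valid in $F_s^\sharp$.

The length $n$ of $s$ is even, so every edge has an odd end $i$ and an even end $j$. Take variables $a_1,\dots,a_n,v,r$, and write $r^0=r$ and $r^1=\lnot r$. Put
\begin{align*}
D&=\bigvee_{\{i,j\}}\ \bigvee_{b\in\Z}\Bigl(\bigl(((a_i\circ v)\land r^b)\circ a_j\bigr)\land\bigl(a_i\circ((v\circ a_j)\land r^{b+s_{ij}+1})\bigr)\Bigr),\\
E&=\Bigl(\bigwedge_{i\text{ odd}}(\top\circ a_i)\Bigr)\circ v\circ\Bigl(\bigwedge_{j\text{ even}}(a_j\circ\top)\Bigr),\\
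\lambda_s&=\lnot E\lor(\top\circ D\circ\top),
\end{align*}
where $\{i,j\}$ ranges over the edges and $\circ$ associates to the left.

We show that $\lambda_s$ is globally valid in every semigroup. A point satisfying $E$ has the form $xyx'$ with $y\models v$. Here $x=u_ix_i$ for each odd $i$ and $x'=x_ju_j$ for each even $j$, where $x_k\models a_k$ for all $k$. Choose bits with $x_iy\models r^{b_i}$ and $yx_j\models r^{b_j}$. As in Lemma~\ref{lem:odd}, some edge has $b_j=b_i+s_{ij}+1$. Then $x_iyx_j\models D$, and $xyx'=u_i(x_iyx_j)u_j$ satisfies $\top\circ D\circ\top$. Hence $\lambda_s\in L$.

On $F_s^\sharp$, let $V(a_k)=\{\pt{k}\}$, $V(v)=\{\star\}$ and $V(r)=\{\pt{k,0}:k\in X\}$. By \eqref{eq:products} and commutativity, the sets $\pt{i,b}\pt{j}$ and $\pt{i}\pt{j,b+s_{ij}+1}$ have only $\infty$ in common, whichever of $i$ and $j$ is larger. So $D$ is true only at $\infty$, and $\top\circ D\circ\top$ can be true only at $\infty$ and $\infty^+$. On the other hand, $[X,\emp]$ satisfies all the formulas $\top\circ a_i$ and $a_j\circ\top$. Moreover, $[X,\Z]$ belongs to both $[X,\emp]\star$ and $[X,\Z][X,\emp]$. Hence $[X,\Z]$ satisfies $E$ and refutes $\lambda_s$, a contradiction.
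\end{proof}

In particular, the theorem applies to the logics of the join-reducts of lattices, of distributive lattices and of Boolean algebras, and to the logic of $(\pow(\N),\cup)$ itself.

\section{Conclusion}

A finite set of sound rules is witnessed by one first-order sentence, and such a sentence cannot tell whether a long cycle is twisted. Semilattices can, already through $\to$, $\land$ and $\lor$. It follows that Fine's rule for $\Sl$ cannot be replaced by finitely many axioms and truth-preserving rules, and that the related relevant and modal logics considered here are not finitely axiomatizable either.

We leave three questions open. First, the proof of Theorem~\ref{thm:t} uses $\tc$ in an essential way, and we do not know whether $\Sl$ itself has a finite calculus with rules that are merely admissible. Second, Remark~\ref{rem:ten} does not exclude an infinite axiomatization of $\Sl$ in finitely many variables. Third, Theorem~\ref{thm:modal} concerns the join modality alone, and it does not cover the full hyperboolean modal logic of Goranko and Vakarelov \cite{GV99}, which also has modalities for meet and complement.

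\begin{thebibliography}{99}

\bibitem{Ajt83} M.~Ajtai. $\Sigma^1_1$-formulae on finite structures. \emph{Annals of Pure and Applied Logic} 24 (1983), 1--48.

\bibitem{And91} H.~Andr\'eka. Representations of distributive lattice-ordered semigroups with binary relations. \emph{Algebra Universalis} 28 (1991), 12--25.

\bibitem{Bur92} S.~Burris. Discriminator varieties and symbolic computation. \emph{Journal of Symbolic Computation} 13 (1992), 175--207.

\bibitem{CFI92} J.-Y.~Cai, M.~F\"urer and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12 (1992), 389--410.

\bibitem{CK90} C.~C.~Chang and H.~J.~Keisler. \emph{Model Theory}. Third edition, North-Holland, 1990.

\bibitem{Cha81} G.~Charlwood. An axiomatic version of positive semilattice relevance logic. \emph{Journal of Symbolic Logic} 46 (1981), 233--239.

\bibitem{Fine76} K.~Fine. Completeness for the semi-lattice semantics (abstract). \emph{Journal of Symbolic Logic} 41 (1976), 560.

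\bibitem{FSS84} M.~Furst, J.~B.~Saxe and M.~Sipser. Parity, circuits, and the polynomial-time hierarchy. \emph{Mathematical Systems Theory} 17 (1984), 13--27.

\bibitem{GMU87} S.~Giambrone, R.~K.~Meyer and A.~Urquhart. A contractionless semilattice semantics. \emph{Journal of Symbolic Logic} 52 (1987), 526--529.

\bibitem{GV99} V.~Goranko and D.~Vakarelov. Hyperboolean algebras and hyperboolean modal logic. \emph{Journal of Applied Non-Classical Logics} 9 (1999), 345--368.

\bibitem{HM11} R.~Hirsch and S.~Mikul\'as. Positive fragments of relevance logic and algebras of binary relations. \emph{Review of Symbolic Logic} 4 (2011), 81--105.

\bibitem{Jip04} P.~Jipsen. A note on complex algebras of semigroups. In \emph{Relational and Kleene-Algebraic Methods in Computer Science}, LNCS 3051, Springer, 2004, 171--177.

\bibitem{Knu24} S.~B.~Knudstorp. Relevant S is undecidable. In \emph{Proceedings of LICS 2024}, ACM, 2024.

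\bibitem{Knu25} S.~B.~Knudstorp. Diamonds and dominoes: impossibility results for associative modal logics. arXiv:2506.16366, 2025.

\bibitem{Knu26} S.~B.~Knudstorp. Undecidability in relevant logic. arXiv:2605.29880, 2026.

\bibitem{Mon64} J.~D.~Monk. On representable relation algebras. \emph{Michigan Mathematical Journal} 11 (1964), 207--210.

\bibitem{Tak26} T.~Takahashi. Elementary modal logics and circuit complexity. arXiv:2609.10872, 2026.

\bibitem{Urq72} A.~Urquhart. Semantics for relevant logics. \emph{Journal of Symbolic Logic} 37 (1972), 159--169.

\bibitem{Urq84} A.~Urquhart. The undecidability of entailment and relevant implication. \emph{Journal of Symbolic Logic} 49 (1984), 1059--1073.

\bibitem{Urq16} A.~Urquhart. Relevance logic: problems open and closed. \emph{Australasian Journal of Logic} 13 (2016), 11--20.

\bibitem{Vol99} H.~Vollmer. \emph{Introduction to Circuit Complexity}. Springer, 1999.

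\end{thebibliography}

\end{document}
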